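# A short proof that Tonelli Hamiltonians without conjugate points on the torus are C⁰ integrable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arcostanzo, Arnaud, Bolle and Zavidovique proved that a Tonelli Hamiltonian on $T^*\mathbb T^n$ has no conjugate points if and only if $T^*\mathbb T^n$ is continuously foliated by invariant Lipschitz Lagrangian graphs. We give an elementary proof of both implications, for $C^2$ Hamiltonians in every dimension. It uses no Aubry–Mather or weak KAM theory, no mountain pass theorem, no Green bundles and no invariance of domain. The main tool is a bound on the second derivatives of the action that is uniform in time.

## 1. Introduction

### The theorem

Write $T^*\mathbb T^n=\mathbb T^n\times\mathbb R^n$, and identify functions on $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ with periodic functions on $\mathbb R^n$. A *Tonelli Hamiltonian* is a $C^2$ function $H(x,p)$ on $T^*\mathbb T^n$ that is superlinear in $p$ and has $H_{pp}$ positive definite. Denote its flow, lifted to $\mathbb R^n\times\mathbb R^n$, by
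$$\phi_t(x,p)=\big(X(t,x,p),P(t,x,p)\big).$$
We say that $H$ has *no conjugate points* if $\partial_pX(t,x,p)$ is invertible whenever $t\ne0$. Conjugacy is a symmetric relation, so it suffices to check this for $t>0$.

For brevity, we call any invariant Lipschitz Lagrangian graph a *leaf*. Thus a leaf is the graph of a Lipschitz map $\lambda:\mathbb T^n\to\mathbb R^n$ such that $\lambda=\nabla U$ for some $U\in C^1(\mathbb R^n)$, and the graph is invariant under the flow. We identify a leaf with the map $\lambda$.

**Theorem** ([1, Theorem 1]). *For a Tonelli Hamiltonian $H$ on $T^*\mathbb T^n$, the following are equivalent.*

- **(a)** *$H$ has no conjugate points.*
- **(b)** *$T^*\mathbb T^n$ is continuously foliated by leaves: there is a homeomorphism $(x,q)\mapsto(x,\lambda_q(x))$ of $\mathbb T^n\times\mathbb R^n$ such that every $\lambda_q$ is a leaf.*
- **(c)** *Every point of $T^*\mathbb T^n$ lies on a leaf.*

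The further results of [1], on KAM tori and entropy, are not treated here.

### Previous work

For Riemannian metrics the foliation was found by Heber [14], and Burago and Ivanov [6] proved that the metric is then flat. The theorem above is due to Arcostanzo, Arnaud, Bolle and Zavidovique [1]. They rely on Arnaud [3] for the implication (b)⇒(a) and for part of the construction.

The analogue for twist maps of the annulus is due to Cheng and Sun [8]. Florio and Le Calvez [12] gave a simple geometric proof in that two-dimensional setting. Arcostanzo [2] treated twist maps in every dimension by the strategy of [1]. Arnaud, Su and Zavidovique [5] recently proved a conformally symplectic analogue, using discounted weak KAM theory. To my knowledge, the proof in [1] is the simplest existing proof of the theorem in full generality.

### What is new

The contribution is the proof. In [1], the leaves are the Aubry sets of the cohomology classes, and one must show that these sets are full graphs, are disjoint, and fill the phase space. Here we construct the leaf through a given point directly and show that it is unique.

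| Step | Tools in [1] | Tools here |
|---|---|---|
| Extremals minimize | Tonelli's theorem, modification of the Lagrangian at infinity, Palais–Smale condition, mountain pass theorem | Path lifting |
| Periodic tori are Lagrangian | Green bundles and their dynamical criterion | A Riemann sum |
| Leaves exist and cover | Aubry sets, weak KAM theory, invariance of domain | Poincaré recurrence, Arzelà–Ascoli |
| Leaves are disjoint | Minimizing measures, Mather's $\alpha$-function | Taylor's inequality |
| Leaves are Lipschitz and vary continuously | Graph theorem, semicontinuity of Mañé sets | Built into the construction |

Uniqueness comes from a closing estimate, Lemma 5, which I have not seen elsewhere. It says that if one orbit on a leaf closes up to within $\varepsilon$, then the whole leaf is $O(\varepsilon)$-close to a torus of periodic orbits, with a constant independent of the period.

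Several ideas are borrowed.

- Lemma 1 combines Hadamard's path lifting with Hilbert's invariant integral.
- Squeezing a function between two smooth ones, as in Lemma 2, is a standard device for Busemann functions and Hamilton–Jacobi equations; compare [10].
- The constancy statement in Lemma 3 goes back to Busemann [7, §32] and is also central in [1]. We prove it through critical points, as is done for displacement functions; compare [9].
- Limits of uniformly Lipschitz periodic graphs are familiar for annulus maps; see the introduction of [4].

Beyond calculus and ordinary differential equations, we use the theorems of Arzelà–Ascoli and Rademacher, Poincaré recurrence, and the following elementary fact.

**Monodromy theorem** ([13, Theorem 4.10]). *Let $\Psi$ be a local homeomorphism between Hausdorff spaces. If every path in a homotopy with fixed endpoints has a lift by $\Psi$ starting at one given point, then all these lifts end at the same point.*

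## 2. Preliminaries

This section holds for every Tonelli Hamiltonian. The flow is $C^1$ and preserves $H$ and Lebesgue measure. It is complete because the energy levels in $T^*\mathbb T^n$ are compact. The Legendre transform $L(x,v)$ of $H$ is $C^2$ and superlinear in $v$, and
$$p\cdot v-H(x,p)\le L(x,v),\qquad\text{with equality if and only if } v=H_p(x,p). \tag{1}$$

Curves take values in $\mathbb R^n$ and are piecewise $C^1$. The *action* of a curve $\sigma$ is $I(\sigma)=\int L(\sigma,\dot\sigma)\,dt$. An *extremal* is the first component $\gamma$ of an orbit $(\gamma,p)$. Its momentum satisfies $p=L_v(\gamma,\dot\gamma)$ and $\dot p=L_x(\gamma,\dot\gamma)$.

**First variation.** Let $S(t,x,p)$ be the action of $X(\cdot,x,p)$ on $[0,t]$. This is a $C^1$ function, and
$$dS=P\cdot dX-p\cdot dx-H\,dt. \tag{2}$$
Indeed, $\partial_tS=L=P\cdot\dot X-H$. A variation of $(x,p)$ changes the integrand by $L_x\cdot\delta X+L_v\cdot\delta\dot X=\frac{d}{dt}(P\cdot\delta X)$.

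**A priori bound.** *For each $M$ there is $K$ such that any extremal with action at most $MT$ on some interval of length $T>0$ has speed and momentum bounded by $K$ at all times.*

Indeed, at some time $(\gamma,\dot\gamma)$ lies in the compact subset $\{L\le M\}$ of $T\mathbb T^n$. This bounds the energy, which is conserved.

**Calibration.** *On a leaf $\lambda=\nabla U$, the Hamiltonian has a constant value $e$. Every curve $\sigma:[0,T]\to\mathbb R^n$ satisfies*
$$I(\sigma)\ge U(\sigma(T))-U(\sigma(0))-eT, \tag{3}$$
*with equality if $\sigma$ is an extremal whose orbit lies on the leaf.*

Indeed, at almost every $x$ the matrix $D\lambda(x)$ exists and is symmetric. At such a point, differentiating $p(t)=\lambda(\gamma(t))$ along the orbit through $(x,\lambda(x))$ gives $H_x+D\lambda\,H_p=0$. So the Lipschitz function $H(x,\lambda(x))$ has zero gradient almost everywhere and is constant. Now integrate (1) along $\sigma$ with $p=\lambda(\sigma)$.

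**Compactness.** *A uniformly bounded, uniformly Lipschitz sequence of leaves has a subsequence converging uniformly to a leaf.*

This follows from Arzelà–Ascoli. Invariance of the graph passes to uniform limits, and so does the vanishing of $\oint\lambda\cdot dx$ on closed curves in $\mathbb R^n$.

## 3. The action between two points

In Sections 3 and 4 we assume that $H$ has no conjugate points.

**Lemma 1.** *For $x,y\in\mathbb R^n$ and $T>0$, exactly one extremal goes from $x$ to $y$ in time $T$. It minimizes the action among all curves that do so.*

*Proof.* Fix $o\in\mathbb R^n$ and write $X(t,q)$, $P(t,q)$, $S(t,q)$ for the values at $(t,o,q)$. By hypothesis,
$$\Psi(t,q)=(t,X(t,q))$$
is a local diffeomorphism of $(0,\infty)\times\mathbb R^n$.

*Graphs of curves lift.* Let $0<a<b$, and let $\sigma:[a,b]\to\mathbb R^n$ be a curve with $\sigma(a)=X(a,q_0)$. We claim that the path $(t,\sigma(t))$ has a lift $(t,q(t))$ on all of $[a,b]$ with $q(a)=q_0$. As long as the lift exists, the chain rule, (2) and (1) give
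$$\dot q=(\partial_qX)^{-1}(\dot\sigma-\partial_tX),\qquad
\frac{d}{dt}S(t,q(t))=P\cdot\dot\sigma-H(\sigma,P)\le L(\sigma,\dot\sigma). \tag{4}$$
Thus $S(t,q(t))$ is bounded above. Since $t\ge a>0$, the a priori bound shows that $q(t)$ is bounded, and then $\dot q$ is bounded by (4). Hence $q$ has a limit at the end of its interval of definition. As $\Psi$ is a local diffeomorphism, the lift continues up to time $b$.

*Existence.* Take $o=x$ and $[a,b]=[T/2,T]$, and lift any curve from $X(a,0)$ to $y$. Then $X(T,q(T))=y$.

*Minimality and uniqueness.* Let $\gamma$ be an extremal, and let $\sigma$ be a curve with the same endpoints on $[a,b]$. Shift time so that $a>0$. The extremal is defined on all of $\mathbb R$, so we can take $o=\gamma(0)$ and write $\gamma=X(\cdot,q_0)$.

The graphs of the curves $(1-s)\gamma+s\sigma$, $0\le s\le 1$, all lift from $(a,q_0)$. For $s=0$ the lift is $q\equiv q_0$. By the monodromy theorem, the lift for $\sigma$ also ends at $(b,q_0)$. Integrating (4) gives
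$$I(\gamma|_{[a,b]})=S(b,q_0)-S(a,q_0)\le I(\sigma).$$
If equality holds, then (1) gives $\dot\sigma=H_p(\sigma,P)=\partial_tX$. Then $\dot q=0$ by (4), so $\sigma=\gamma$. Every extremal is therefore the unique minimizer between its endpoints. ∎

Let $A_T(x,y)$ be the action of this extremal. By Lemma 1, the local $C^1$ diffeomorphism $(x,p)\mapsto(x,X(T,x,p))$ is bijective. So the initial momentum $p$ and the final momentum $P$ are $C^1$ functions of $(x,y)$. By (2),
$$\partial_1A_T(x,y)=-p,\qquad \partial_2A_T(x,y)=P. \tag{5}$$
In particular, $A_T$ is $C^2$. It satisfies $A_T(x+r,y+r)=A_T(x,y)$ for $r\in\mathbb Z^n$. Minimality gives
$$A_{s+t}(x,z)\le A_s(x,y)+A_t(y,z), \tag{6}$$
with equality when one extremal passes through $x,y,z$ at times $0,s,s+t$.

**Lemma 2.** *For each $R>0$ there is $C_R$ such that, for all $T\ge3$,*
$$|\nabla A_T|\le C_R\quad\text{and}\quad\|D^2A_T\|\le C_R$$
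*on the convex set $\{(x,y):|y-x|\le RT\}$.*

*Proof.* Let $\gamma:\mathbb R\to\mathbb R^n$ be the extremal with $\gamma(0)=x$ and $\gamma(T)=y$. Comparison with the straight segment gives $A_T(x,y)\le T\max_{|v|\le R}L$. So the speed and momentum of $\gamma$ are bounded by some $K$ depending only on $R$. By (5), this bounds $\nabla A_T$.

For all $x',y'$, inequality (6) gives
$$A_T(x',y')\le A_1(x',\gamma(1))+A_{T-2}(\gamma(1),\gamma(T-1))+A_1(\gamma(T-1),y'),$$
$$A_T(x',y')\ge A_{T+2}(\gamma(-1),\gamma(T+1))-A_1(\gamma(-1),x')-A_1(y',\gamma(T+1)).$$
Both are equalities at $(x',y')=(x,y)$. So $D^2A_T(x,y)$ lies between the Hessians in $(x',y')$ of the two right-hand sides at that point. These Hessians involve only second derivatives of $A_1$ at pairs of points at distance at most $K$. Those derivatives are bounded, by continuity and periodicity. ∎

## 4. Construction of the foliation

### Periodic leaves

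**Lemma 3.** *For $T>0$ and $r\in\mathbb Z^n$, the function $f(x)=A_T(x,x+r)$ is constant, and*
$$\lambda_{T,r}(x):=-\partial_1A_T(x,x+r)=\partial_2A_T(x,x+r)$$
*is a leaf.*

*Proof.* By (5), $\nabla f(x)=P-p$, where $\phi_T(x,p)=(x+r,P)$. If $x$ is a critical point of $f$, this orbit closes up in $T^*\mathbb T^n$. Following it $N$ times gives $A_{NT}(x,x+Nr)=Nf(x)$. For two critical points $x,x'$, Lemma 2 with $R>|r|/T$ therefore yields
$$N|f(x)-f(x')|\le 2C_R|x-x'|$$
for all large $N$. So $f$ has only one critical value. Being periodic, $f$ attains its maximum and its minimum, so it is constant.

The two expressions for $\lambda_{T,r}$ therefore agree and define a periodic $C^1$ map. Its graph in $\mathbb R^n\times\mathbb R^n$ is $\{z:\phi_T(z)=z+(r,0)\}$. This set is invariant, because each $\phi_t$ commutes with $\phi_T$ and with integer translations.

It remains to show that $\lambda_{T,r}$ is a gradient. Let $\sigma:[0,1]\to\mathbb R^n$ be a closed curve, and put $x_i=\sigma(i/N)$. Apply (6) to the points $x_i+ir$, and then use Taylor's formula:
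$$Nf=A_{NT}(x_0,x_0+Nr)\le\sum_{i=0}^{N-1}A_T(x_i,x_{i+1}+r)
=Nf+\sum_{i=0}^{N-1}\lambda_{T,r}(x_i)\cdot(x_{i+1}-x_i)+O(1/N).$$
Letting $N\to\infty$ gives $\oint_\sigma\lambda_{T,r}\cdot dx\ge0$. Reversing $\sigma$ shows that the integral is zero. ∎

The next two lemmas use the following observation. Given an energy $E\ge\min H$, put $R(E)=1+\max_{\{H\le E\}}|H_p|$. If an extremal $\gamma$ has energy at most $E$ and $T\ge3$, then
$$|\gamma(T)-\gamma(0)-r|\le1\quad\Longrightarrow\quad |r|+1\le R(E)\,T. \tag{7}$$

### Existence of a leaf through each point

**Lemma 4.** *Every point $z$ with $H(z)<E$ lies on a leaf $\lambda$ with $\|\lambda\|_\infty\le C$ and $\operatorname{Lip}\lambda\le2C$, where $C=C_{R(E)}$.*

*Proof.* The set $\{H<E\}\subset T^*\mathbb T^n$ is open, invariant and of finite volume. By Poincaré recurrence for the time-3 map, every neighbourhood of $z$ contains a point that returns to it at some time $T\ge3$. So there are points $(x_k,p_k)\to z$ of energy less than $E$, times $T_k\ge3$ and vectors $r_k\in\mathbb Z^n$ such that $y_k=X(T_k,x_k,p_k)$ satisfies
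$$|y_k-x_k-r_k|\le1/k.$$
By (7) and Lemma 2, the leaves $\lambda_{T_k,r_k}$ are bounded by $C$ and are $2C$-Lipschitz. Using (5) as well,
$$|\lambda_{T_k,r_k}(x_k)-p_k|=|\partial_1A_{T_k}(x_k,x_k+r_k)-\partial_1A_{T_k}(x_k,y_k)|\le C/k.$$
By compactness, a subsequence converges to a leaf through $z$ with the stated bounds. ∎

### Uniqueness of the leaf through each point

**Lemma 5** (closing estimate). *For every leaf $\lambda$ there is a constant $B$ with the following property. Let $\gamma$ be an extremal whose orbit lies on $\lambda$, and let $T\ge3$, $r\in\mathbb Z^n$ and $0<\varepsilon\le1$. Then*
$$|\gamma(T)-\gamma(0)-r|\le\varepsilon\quad\Longrightarrow\quad\|\lambda-\lambda_{T,r}\|_\infty\le B\varepsilon.$$

*Proof.* Let $\lambda=\nabla U$ have energy $e$, and put $B=C_{R(e)}+\operatorname{Lip}\lambda$. For $x,w\in\mathbb R^n$, define
$$g_x(w)=A_T(x,x+r+w)-U(x+r+w)+U(x)+eT.$$
These functions have four properties.

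1. $g_x\ge0$ on $\mathbb R^n$, by (3).
2. $\nabla g_x$ is $B$-Lipschitz on the closed unit ball, by (7) and Lemma 2.
3. $g_x(0)$ does not depend on $x$, by Lemma 3 and because $\nabla U$ is periodic.
4. $\nabla g_x(0)=\lambda_{T,r}(x)-\lambda(x)$.

By the equality case of (3), $g_{\gamma(0)}$ vanishes at $w_0=\gamma(T)-\gamma(0)-r$. This is a minimum, so the gradient vanishes there too. Since $|w_0|\le\varepsilon$, Taylor's inequality gives $g_{\gamma(0)}(0)\le B\varepsilon^2/2$. By property 3,
$$g_x(0)\le B\varepsilon^2/2\qquad\text{for every }x. \tag{8}$$
For any $x$ and any $w$ with $|w|=\varepsilon$, Taylor's inequality now gives
$$0\le g_x(w)\le\nabla g_x(0)\cdot w+B\varepsilon^2.$$
Choosing $w$ opposite to $\nabla g_x(0)$ yields $|\nabla g_x(0)|\le B\varepsilon$. By property 4, this is the claim. ∎

### Proof of (a)⇒(b)

Suppose that two leaves $\lambda,\lambda'$ meet. Then they share an orbit, with extremal $\gamma$. Given $0<\varepsilon\le1$, two of the points $\gamma(0),\gamma(3),\gamma(6),\dots$ are $\varepsilon$-close modulo $\mathbb Z^n$. After a shift of time, Lemma 5 applies to both leaves with the same $T$ and $r$. Hence $\|\lambda-\lambda'\|_\infty\le(B+B')\varepsilon$, where $B,B'$ are the constants of the two leaves. As $\varepsilon$ is arbitrary, $\lambda=\lambda'$.

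Together with Lemma 4, this shows that each point $z$ lies on exactly one leaf $\lambda^z$.

The map $z\mapsto\lambda^z$ is continuous for the uniform norm. Indeed, if $z_k\to z$, the leaves $\lambda^{z_k}$ are uniformly bounded and uniformly Lipschitz by Lemma 4. So every subsequence has a further subsequence converging to a leaf through $z$, and that leaf must be $\lambda^z$.

Consequently the maps
$$(x,q)\mapsto\big(x,\lambda^{(0,q)}(x)\big)\qquad\text{and}\qquad(x,p)\mapsto\big(x,\lambda^{(x,p)}(0)\big)$$
are continuous. By uniqueness they are inverse to each other. This proves (b), with $\lambda_q=\lambda^{(0,q)}$. ∎

## 5. The converse

The implication (b)⇒(c) is trivial. Assume (c). By (3), every extremal minimizes the action on every interval. Jacobi's classical argument then excludes conjugate points, as follows.

Suppose that $\partial_pX(T,x,p)\,w=0$ with $T>0$. Put $\gamma=X(\cdot,x,p)$ and
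$$(\xi(t),\eta(t))=D\phi_t(x,p)(0,w),$$
so that $\xi(0)=\xi(T)=0$. Differentiating the identity $(\dot P,P)=\nabla L(X,\dot X)$ with respect to $p$ gives
$$(\dot\eta,\eta)=D^2L(\gamma,\dot\gamma)(\xi,\dot\xi).$$

Since $\gamma$ minimizes on $[0,T+1]$, the second variation
$$Q(\zeta_1,\zeta_2)=\int_0^{T+1}D^2L(\gamma,\dot\gamma)\big[(\zeta_1,\dot\zeta_1),(\zeta_2,\dot\zeta_2)\big]\,dt$$
is positive semidefinite on curves that vanish at $0$ and $T+1$. Let $\bar\xi$ equal $\xi$ on $[0,T]$ and $0$ on $[T,T+1]$. For every such curve $\zeta$,
$$Q(\bar\xi,\zeta)=\int_0^T(\dot\eta\cdot\zeta+\eta\cdot\dot\zeta)\,dt=\eta(T)\cdot\zeta(T).$$
In particular $Q(\bar\xi,\bar\xi)=0$. By the Cauchy–Schwarz inequality, $Q(\bar\xi,\zeta)=0$ for all $\zeta$, so $\eta(T)=0$. Thus $D\phi_T(x,p)(0,w)=0$, and hence $w=0$.

This proves (a) and completes the proof of the theorem. ∎

## 6. Complements

Assume that $H$ has no conjugate points. The first two remarks recover the additional description of the leaves given in [1]. Nothing in this section was used above.

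**There is exactly one leaf in each cohomology class.** Write $\lambda_q=c(q)+\nabla u_q$, where $u_q$ is periodic and $c(q)=\int_{\mathbb T^n}\lambda_q$. The map $c:\mathbb R^n\to\mathbb R^n$ is continuous. It is injective, because two leaves of the same class meet above a critical point of $u_q-u_{q'}$. It is proper, because $H(0,q)=H(x,c(q))$ at any critical point $x$ of $u_q$. Being open by invariance of domain and closed by properness, $c$ is a homeomorphism.

**The leaves are the Aubry sets.** We use two standard facts from [11].

- If $u\in C^1(\mathbb T^n)$ solves $H(x,c+\nabla u)=e$, then $e$ is Mather's critical value $\alpha(c)$, and the dual Aubry set $\mathcal A_c^*$ is contained in the graph of $c+\nabla u$.
- A point $x$ lies in the projection of $\mathcal A_c^*$ if there are loops in $\mathbb T^n$ based at $x$, with durations tending to infinity, whose actions for $L-c\cdot v+\alpha(c)$ tend to $0$.

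For the leaf of class $c$, the quantity $g_x(0)=A_T(x,x+r)-c\cdot r+eT$ is exactly this action for a loop of duration $T$ at $x$. Every orbit has arbitrarily close returns separated by arbitrarily long times. So (8) puts every $x$ in the projection of $\mathcal A_c^*$, and $\mathcal A_c^*$ is the whole leaf.

**A rate of approximation by periodic leaves.** Let $\gamma$ be an extremal on a leaf $\lambda$, and let $m\ge\sqrt n$ be an integer. Divide $\mathbb T^n$ into $m^n$ cubes of side $1/m$. Two of the points $\gamma(3j)$, $0\le j\le m^n$, project to the same cube. Lemma 5 then gives $T\le3m^n$ and $r\in\mathbb Z^n$ with
$$\|\lambda-\lambda_{T,r}\|_\infty\le B\sqrt n/m.$$
By Lemma 4 and uniqueness, one constant $B$ serves for all leaves in a bounded range of energies.
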